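# Amortised Cost Analysis of Randomised and Deterministic Splay Trees below the Three-Halves Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leutgeb, Moser and Zuleger bound the expected amortised cost of randomised splaying by $\frac98\log|t|$. This amounts to $\frac32\log|t|$ splay steps, the same number as in the deterministic analyses of Sleator and Tarjan and of Schoenmakers. We show that the factor $\frac32$ can be lowered for every rotation probability. For a fair coin, the leading coefficient drops from $\frac98$ to $1.035$ for splaying and deletion, and from $\frac32$ to $1.035$ for insertion. For ordinary splay trees, a new potential function lowers the constant $3$ of the access lemma to $2.94$. We also prove that this constant cannot go below $2$. Its exact value remains open.

**Keywords:** amortised cost analysis · probabilistic data structures · splay trees · potential functions · lower bounds

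## 1 Introduction

*Splay trees* [13] are the standard example of a data structure whose efficiency is only visible in an *amortised* analysis. Their *randomised* variants [2,5] save work by omitting some of the rotations. Both kinds have logarithmic amortised cost, so a comparison between them is a question about leading constants. Leutgeb, Moser and Zuleger [10] computed such constants automatically, using a type-and-effect system and their tool ATLAS. In their model, each step of a splay operation costs $c$ and performs a double rotation, at further cost $d$, with probability $p$. Their best bounds for splaying all have the form $\frac32(c+pd)\log|t|$. The gain over deterministic splaying thus comes entirely from the cheaper step. The factor $\frac32$ is that of the access lemma of 1985.

In this paper, we improve this factor. Our contributions are as follows.

1. *We lower the factor for every $0<p<1$.* The new factor $\kappa_p<\frac32$ is explicit, and $\kappa_{1/2}<1.379$. It holds for splaying, insertion and deletion alike, with the potential function of [10] (Theorem 1).
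2. *We lower the factor for deterministic splaying.* Here the potential of [10] provably cannot do better than $\frac32$. A new potential gives $1.469$ (Theorem 2), and hence an access lemma with $2.94$ in place of $3$ (Corollary 1).
3. *We prove lower bounds.* No potential gives a factor below $1$ for deterministic splaying (Theorem 3). For $p=\frac12$, the potential of [10] cannot give a factor below $1.29$ (Theorem 4).

Our proofs are by hand, and we do not claim that ATLAS can derive the new bounds.

| Data structure | Operation | Leutgeb et al. [9,10] | This paper |
|---|---|---|---|
| Randomised splay tree | `splay` | 9/8 | 1.035 |
| | `delete` | 9/8 | 1.035 |
| | `insert` | 3/2 | 1.035 |
| Randomised splay heap | `insert` | 3/2 | 1.04 |
| | `delete_min` | 3/4 | 3/4 |
| Deterministic splay tree | `splay` | 3/2 | 1.469 |

**Table 1.** Coefficients of $\log|t|$ in the expected amortised cost, for $c=d=\frac12$ and, in the randomised rows, $p=\frac12$. Our bounds carry an additive constant.

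*Related Work.* The sum-of-logarithms potential and the bound of $3\log n+1$ rotations are due to Sleator and Tarjan [13]. Schoenmakers [12] derived the bound of $\frac32\log|t|+1$ steps for a functional program. It was verified by Nipkow and Brinkop [11], and its leading coefficient was inferred automatically in [9]. To our knowledge, no smaller leading constant was known.

Randomised splaying was introduced by Fürer [5] and by Albers and Karpinski [2]. We study the variant of [10], which tosses one coin per step. Hetzenberger et al. [7] recently mechanised an analysis of randomised splay trees in Liquid Haskell, and Walch et al. [14] extended ATLAS to skew and leftist heaps. The factor $3(1+pd)$ also appears in the analysis of a concurrent variant by Aksenov et al. [1].

Other recent work on splay trees concerns different quantities, namely the competitive ratio [4] and the constant for sequential access [8]. The importance of side alternations on the search path, which our new potential exploits, was brought out by Chalermsook et al. [3]. Our lower-bound sequence is a bit-reversal sequence in the sense of Wilber [15]. It behaves like the tight example for path reversal of Ginat, Sleator and Tarjan [6].

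*Structure.* Section 2 explains the approach, and Section 3 fixes the programs and their cost. Section 4 states the upper bounds. Section 5 states the lower bounds and compares the results with [10]. We conclude in Section 6. All proofs are in the Appendix.

## 2 Overview of the Approach and Results

### 2.1 Introductory Example

Consider one step of a splay operation. The search descends two levels, into a subtree that holds a fraction $q$ of the current tree. A recursive call restructures this subtree, and its root is then rotated up two levels. The rotation changes the sum of the natural logarithms of all subtree sizes by
$$3\ln(1/q)-\ln4-S,\qquad S\ge0 .$$
The classical analysis discards the *slack* $S$. The terms $\ln(1/q)$ telescope, which gives the factor $3\ln2/\ln4=\frac32$.

The slack is close to zero in only two situations:

- a *zig-zig* step with $q\approx\frac12$, whose recursive call returns a tree with a lopsided root;
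- a *zig-zag* step with $q\approx1$, whose recursive call returns a tree with a balanced root.

### 2.2 Overview of the Improvements

*Randomised Splay Trees.* Coin tosses keep these situations from persisting. A tight zig-zig step that skips its rotation returns a balanced root, which spoils a following zig-zig step. If it rotates, it returns a lopsided root, which spoils a following zig-zag step. A tight zig-zag step that skips its rotation also returns a lopsided root. We turn these observations into three inequalities for consecutive steps and obtain a constant expected slack per step.

*Deterministic Splay Trees.* Without coins, either situation can persist along a whole path. However, a run of tight zig-zag steps turns an alternating chain into two *straight* chains whose side subtrees are small. We deduct a credit from the potential for each link of such a chain. The credit helps to pay for the zig-zag steps. It does not affect tight zig-zig steps, whose side subtrees are large. The potential can then be scaled down, which makes the zig-zig steps cheaper.

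## 3 Probabilistic Splaying and Its Cost

*Preliminaries.* A tree is a leaf or an inner node $\langle l,r\rangle$. We omit labels, since our bounds hold for every search path. The size $|t|$ is the number of leaves, and the size of a node is that of its subtree. The root has depth $0$, and $\log$ has base $2$. Constants hidden by $O(\cdot)$ may depend on $p$, $c$, $d$ and the parameter $\kappa$ below, but not on the tree.

**Definition 1 (Lifting).** Let $x$ be an inner node of depth $2k$ in $t$, reached by the path $z_k,y_k,\dots,z_1,y_1,z_0=x$. Let $C_i$ and $D_i$ be the subtrees of $y_i$ and $z_i$ that are off this path. *Lifting from $x$* consists of the *steps* $i=1,\dots,k$. Let $\langle A,B\rangle$ be the tree that occupies the position of $z_{i-1}$ when step $i$ begins. With probability $p$, independently of the other steps, step $i$ applies the matching one of the following rules, or its mirror image, at $z_i$:
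$$\begin{aligned}
\text{zig-zig:}\quad&\langle\langle\langle A,B\rangle,C_i\rangle,D_i\rangle\ \to\ \langle A,\langle B,\langle C_i,D_i\rangle\rangle\rangle,\\
\text{zig-zag:}\quad&\langle\langle C_i,\langle A,B\rangle\rangle,D_i\rangle\ \to\ \langle\langle C_i,A\rangle,\langle B,D_i\rangle\rangle .
\end{aligned}$$
Otherwise it leaves the tree unchanged. The type of a step depends only on the path.

*Operations.* Each splay tree operation of [10] descends two levels at a time until it stops at a subtree $u$. It replaces $u$ by a tree $u'$ and then lifts from the root of $u'$.

- For `splay`, $u'$ is $u$, possibly after a single rotation at its root.
- For `insert`, a leaf of depth at most two in $u$ may first be replaced by a node with two leaves.
- For `delete`, if the key is found, a proper subtree of $u$ of depth at most two is splayed towards its maximum, and that maximum may be removed. Otherwise the operation behaves like `splay`.

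We assume that the single rotation is performed with probability at most $3p$. This is no restriction for $p\ge\frac13$, which covers all cases evaluated in [10]. For smaller $p$, it suffices to subject this rotation to a coin toss as well.

*Cost.* Each step costs $c$, and each application of a rule costs a further $d$. An operation with $k$ steps in total therefore has expected cost $(c+pd)k$. If it turns $t$ into the random tree $t'$, its *expected amortised cost* with respect to a potential $\Phi$ is
$$(c+pd)k+\mathbb E\,\Phi(t')-\Phi(t).$$
Our bounds hold for every input tree. They can thus be summed over any sequence of operations, even one chosen adaptively.

## 4 Potential Functions for Expected Cost Analysis

### 4.1 Resource Functions

The *rank* used in [10] is given by $\mathrm{rk}(\mathsf{leaf})=1$ and $\mathrm{rk}(\langle l,r\rangle)=\mathrm{rk}(l)+\log|l|+\log|r|+\mathrm{rk}(r)$. Let $\Lambda(t)$ be the sum of $\ln|v|$ over all inner nodes $v$ of $t$. By induction,
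$$\mathrm{rk}(t)=|t|-\log|t|+\Lambda(t)/\ln2. \tag{1}$$

**Definition 2.** Let $\gamma=0.11$, $\lambda=\frac7{24}$ and $h(\sigma)=\max(0,\gamma+\lambda\ln\sigma)$. The *left credit* of an inner node $v$ is $h(|w|/|v|)$, where $w$ is the left child of the left child of $v$. It is $0$ if there is no such $w$. The *right credit* is symmetric. We define $\Psi(t)$ as $\Lambda(t)$ minus the sum of all credits in $t$.

Note that $h(\sigma)=0$ for $\sigma\le\frac12$. Each node therefore has total credit at most $\gamma<\ln2$, and $\Psi\ge0$.

Our constants are expressed through the following functions, where $a,b>0$ and all minima range over $0<u<1$:
$$\begin{aligned}
J(u)&=-\ln\bigl(4u(1-u)\bigr)\ \ge0,\\
H(a,b)&=\min_u\bigl(-a\ln u-b\ln(1-u)\bigr)=(a+b)\ln(a+b)-a\ln a-b\ln b,\\
\eta(a,b)&=\min_u\bigl(bJ(u)-a\ln u\bigr)=H(a+b,b)-b\ln4,\\
\zeta(p)&=\min_u\bigl(J(u)-(1-p)\ln(1-u^2)\bigr).
\end{aligned}$$
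The last minimum is attained at the positive root of $(4-2p)u^2+u-1$. For $0<p<1$ we set
$$\delta_p=\min\Bigl\{\zeta(p),\ \tfrac38\,\eta(\tfrac23,p),\ \eta(\tfrac13,1-p)\Bigr\},\qquad \kappa_p=\frac{3\ln2}{\ln4+\delta_p}.$$
Each of the three terms is the attained minimum of a positive function. Hence $\delta_p>0$ and $\kappa_p<\frac32$.

**Example 1.** The three terms, rounded down, take the following values.

| $p$ | $\zeta(p)$ | $\frac38\eta(\frac23,p)$ | $\eta(\frac13,1-p)$ | $\kappa_p$ |
|---|---|---|---|---|
| 1/2 | 0.1219 | 0.1218 | 0.1889 | < 1.379 |
| 1/3 | 0.1552 | 0.1078 | 0.1974 | < 1.392 |
| 2/3 | 0.0854 | 0.1308 | 0.1744 | < 1.413 |

### 4.2 Upper Bound Theorems

**Theorem 1 (Randomised Splaying).** *Let $0<p<1$ and $\kappa>\kappa_p$. With respect to the potential $\frac{\kappa(c+pd)}{3p}\,\mathrm{rk}$, each of `splay`, `insert` and `delete` has expected amortised cost at most*
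$$\kappa\,(c+pd)\log|t|+O(1).$$

**Theorem 2 (Deterministic Splaying).** *Let $p=1$ and $\kappa>\kappa_1:=\frac{19\ln2}{6\cdot1.495}=1.4682\ldots$ With respect to the potential $\frac{6\kappa(c+d)}{19\ln2}\,\Psi$, each of `splay`, `insert` and `delete` has amortised cost at most*
$$\kappa\,(c+d)\log|t|+O(1).$$

**Corollary 1 (Access Lemma).** *Give the leaves arbitrary positive weights, and let $|v|$ denote the total weight below $v$. The bottom-up splaying of Sleator and Tarjan at a node $x$ takes at most $2.94\log(|t|/|x|)+O(1)$ amortised rotations. The additive constant is absolute.*

Weighted keys are covered by giving the weight of each key to the leaf that precedes it.

**Corollary 2 (Splay Heaps).** *Let $p=c=d=\frac12$. For the randomised splay heaps of [10], there is one potential under which `insert` has expected amortised cost at most $1.04\log|t|+O(1)$ and `delete_min` at most $\frac34\log|t|+O(1)$.*

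## 5 Lower Bounds and Evaluation

*Lower Bounds.* The first bound holds for every potential function.

**Theorem 3.** *Let $p=1$. For every $k$ there are a tree of size $2^{k+1}$ and an infinite access sequence in which every accessed node has depth exactly $2k$. Consequently, any amortised bound $\beta\log|t|+O(1)$ for `splay` has $\beta\ge c+d$.*

The second bound concerns the rank. It limits what any sound type system can derive for `splay` with a multiple of $\mathrm{rk}$ as its potential.

**Theorem 4.** *Suppose that `splay` has expected amortised cost at most $\kappa(c+pd)\log|t|+O(1)$ with respect to $\alpha\,\mathrm{rk}$, where $\alpha\ge0$ and $c+pd>0$. Then $\kappa\ge\frac32$ if $p=1$, and $\kappa\ge1.29$ if $p=\frac12$.*

*Evaluation.* Table 2 compares Theorem 1 with all nine settings evaluated in [10].

| | $c=1/2$ | $c=1/3$ | $c=2/3$ |
|---|---|---|---|
| $p=1/2$ | 1.035 (9/8) | 0.920 (1) | 1.150 (5/4) |
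| $p=1/3$ | 0.928 (1) | 0.774 (5/6) | 1.083 (7/6) |
| $p=2/3$ | 1.178 (55/36) | 1.099 (77/54) | 1.256 (44/27) |

**Table 2.** Coefficients of $\log|t|$ for `splay` with $d=1-c$. The values of [10] are in parentheses.

The comparison with deterministic splaying in [10] is between two upper bounds. By Theorem 3, an entry below $1$ in Table 2 proves more: on long sequences, randomised splaying then beats the true worst-case cost of deterministic splaying. Three entries are below $1$, and two of them need Theorem 1.

## 6 Conclusion

We have shown that the factor $\frac32$ in the amortised analysis of splaying is not optimal for any rotation probability, including the deterministic case. We have not determined the optimal factor. For ordinary splay trees, the amortised number of rotations has a leading constant between $2$ and $2.94$. For a fair coin, the best factor attainable with the rank lies between $1.29$ and $1.379$. In particular, we do not know whether randomisation wins in the setting $p=c=d=\frac12$. A factor below $\frac43$ would show that it does. It also remains to automate our arguments, which need annotations that describe the root of a returned tree.

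## Appendix

### A.1 A Single Step

Fix a lifting as in Definition 1. With sizes taken in the input tree, put
$$s_i=|z_i|,\quad q_i=\frac{s_{i-1}}{s_i},\quad r_i=\frac{|y_i|}{s_i},\quad Q_i=-\ln q_i,\quad R_i=\ln\frac{r_i}{q_i}.$$
Then $0<q_i<r_i<1$ and $\sum_iQ_i=\ln(|t|/|x|)$.

Let $\Delta_i$ be the change of $\Lambda$ if step $i$ rotates. Let $v_i$ and $1-v_i$ be the relative sizes of the children of the new subtree root in that event. Specifically, $v_i=|A|/s_i$ for a zig-zig and $v_i=(|C_i|+|A|)/s_i$ for a zig-zag. Put $M_i=-\ln(1-v_i)$. The quantities $\Delta_i$, $v_i$ and $M_i$ depend only on the coins of steps $1,\dots,i-1$, and we regard them as defined however coin $i$ falls.

**Lemma 1.** *We have $\Delta_i=3Q_i-\ln4-S_i$, where*
$$S_i=\begin{cases}J(q_i)+M_i+R_i&\text{for a zig-zig,}\\ J(v_i)+Q_i+R_i&\text{for a zig-zag.}\end{cases}$$
*Moreover, suppose that step $i$ is a zig-zag and that $A$ or $B$ has size $w\,s_{i-1}$. Then for all $a,b>0$,*
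$$b\,J(v_i)+a\,(Q_i-\ln w)\ \ge\ \eta(a,b). \tag{2}$$

*Proof.* Relative to $s_i$, the three nodes involved have sizes $1,r_i,q_i$ before the rotation. Afterwards they have sizes $1,1-v_i,1-q_i$ in a zig-zig and $1,v_i,1-v_i$ in a zig-zag. This gives the identity.

In a zig-zag, each of $A$ and $B$ ends up inside a child of the new root. Hence some $u\in\{v_i,1-v_i\}$ satisfies $u\ge q_iw$. As $J(u)=J(v_i)$, the left side of (2) is at least $bJ(u)-a\ln u$. ∎

### A.2 Randomised Lifting

**Lemma 2.** *Let $0<p<1$. If lifting from $x$ takes $k$ steps and turns $t$ into $t'$, then*
$$p(\ln4+\delta_p)\,k+\mathbb E\,\Lambda(t')-\Lambda(t)\ \le\ 3p\ln(|t|/|x|)+2p\,\delta_p .$$

*Proof.* Coin $i$ is independent of $\Delta_i$, so $\mathbb E\,\Lambda(t')-\Lambda(t)=p\sum_i\mathbb E\,\Delta_i$. By Lemma 1 it suffices to show that $\sum_i\mathbb E\,S_i\ge(k-2)\delta_p$. All terms that make up the $S_i$ are non-negative. We consider consecutive steps $i-1$ and $i$.

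*Case.* Both steps are zig-zigs. We claim that
$$\mathbb E\,M_i+\tfrac12J(q_i)+\tfrac12J(q_{i-1})+R_{i-1}\ \ge\ \zeta(p)\ \ge\ \delta_p. \tag{3}$$
Let $a=\min(q_i,1-q_i)$ and $b=\min(q_{i-1},1-q_{i-1})$. With probability $1-p$, step $i-1$ does not rotate. In that event $v_i=q_iw$ with $w\in\{r_{i-1},1-r_{i-1}\}$, and so
$$w\ \ge\ b-(r_{i-1}-q_{i-1})\ \ge\ b-R_{i-1}.$$
Since $a\le\frac12$, the function $w\mapsto-\ln(1-aw)$ is increasing with slope at most $1$ on $[0,1]$. Thus in this event $M_i\ge-\ln(1-aw)\ge-\ln(1-ab)-R_{i-1}$. It follows that
$$\mathbb E\,M_i+R_{i-1}\ \ge\ -(1-p)\ln(1-ab).$$
Finally, $J(u)$ is convex as a function of $\ln u$, so
$$\tfrac12J(q_i)+\tfrac12J(q_{i-1})=\tfrac12J(a)+\tfrac12J(b)\ \ge\ J(\sqrt{ab}).$$
The definition of $\zeta$ with $u=\sqrt{ab}$ gives (3).

*Case.* Step $i-1$ is a zig-zig and step $i$ a zig-zag. Condition on the coins of steps $1,\dots,i-2$, which fix $v_{i-1}$. With probability $p$, step $i-1$ rotates, and then (2) applies with $w=1-v_{i-1}$. Taking $a=\frac23$ and $b=p$, and using $J\ge0$ for the other outcome, we obtain
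$$\mathbb E\,J(v_i)+\tfrac23\bigl(\mathbb E\,M_{i-1}+Q_i\bigr)\ \ge\ \eta(\tfrac23,p)\ \ge\ \tfrac83\,\delta_p. \tag{4}$$

*Case.* Both steps are zig-zags. With probability $1-p$, step $i-1$ does not rotate, and then (2) applies with $w=r_{i-1}\ge q_{i-1}$. In the same way,
$$\mathbb E\,J(v_i)+\tfrac13\bigl(Q_{i-1}+Q_i\bigr)\ \ge\ \eta(\tfrac13,1-p)\ \ge\ \delta_p. \tag{5}$$

Now add all instances of (3), (4) and (5). Give (3) the weight $\frac13$ if step $i+1$ is a zig-zag, and give all other instances the weight $1$. Every term of every $S_i$ is then used with total weight at most $1$. Hence the left sides add up to at most $\sum_i\mathbb E\,S_i$.

For the right sides, consider a maximal run of $\ell$ zig-zigs together with the zig-zag that follows it. These $\ell+1$ steps contribute at least $\frac83\delta_p\ge2\delta_p$ if $\ell=1$. If $\ell\ge2$, they contribute at least
$$\bigl(\ell-2+\tfrac13+\tfrac83\bigr)\delta_p=(\ell+1)\delta_p .$$
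A zig-zag that follows a zig-zag contributes at least $\delta_p$. A final run of $\ell$ zig-zigs contributes at least $(\ell-1)\delta_p$. The only step not yet considered is step $1$, if it is a zig-zag. The total is therefore at least $(k-2)\delta_p$. ∎

### A.3 Deterministic Lifting

**Lemma 3.** *Let $p=1$. If lifting from $x$ takes $k$ steps and turns $t$ into $t'$, then*
$$1.495\,k+\Psi(t')-\Psi(t)\ \le\ \tfrac{19}6\ln(|t|/|x|)+6\gamma .$$

*Proof.* Only $x$ and the nodes $y_i,z_i$ change their subtrees. The subtrees of $y_i$ and $z_i$ are final after step $i$.

*Lost credits.* The node $z_i$ shrinks and keeps $D_i$ as its child on the same side. Its credit on that side therefore does not decrease. We write off all other old credits on the path, and bound them as follows.

- The other credit of $z_i$ is $h(q_i)$ in a zig-zig, and at most $h(1-q_i/r_i)$ in a zig-zag.
- The credit of $y_i$ on the side of $C_i$ is at most $h(1-q_i/r_i)$.
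- The credit of $y_{i+1}$ on the side of $z_i$ is at most $h(\max(r_i,1-r_i))$.
- The credits of $x$, and that of $y_1$ on the side of $x$, add up to at most $2\gamma$.

Let $L_i$ be the sum of the first three items. If $h(1-q_i/r_i)>0$, then $R_i>\ln2$. Since $2\gamma<(1-\lambda)\ln2$, we always have $2h(1-q_i/r_i)\le(1-\lambda)R_i$. Moreover,
$$h(\max(r_i,1-r_i))\ \le\ \min\bigl\{\gamma,\ h(q_i)+\lambda R_i+h(1-q_i)\bigr\}.$$
Hence $L_i\le R_i+2h(q_i)+h(1-q_i)$ for a zig-zig, and $L_i\le R_i+\gamma$ for a zig-zag. Put
$$e_i=1.495+\Delta_i+L_i-\tfrac{19}6Q_i .$$
It suffices to show that $\sum_ie_i$ exceeds the newly created credits by at most $4\gamma$.

*Case.* Step $i$ is a zig-zig. By Lemma 1,
$$e_i\ \le\ \Bigl[1.495+\tfrac76\ln q_i+\ln(1-q_i)+2h(q_i)+h(1-q_i)\Bigr]-M_i .$$
At most one of $h(q_i)$ and $h(1-q_i)$ is positive. Accordingly, the bracket is at most one of
$$1.495-H(\tfrac76,1),\qquad 1.495+2\gamma-H(\tfrac74,1),\qquad 1.495+\gamma-H(\tfrac76,\tfrac{31}{24}).$$
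The three values of $H$ exceed $1.4954$, $1.80$ and $1.70$, respectively. All three expressions are thus negative, and
$$e_i\ \le\ -M_i\ \le\ 0. \tag{6}$$

*Case.* Step $i$ is a zig-zag. By Lemma 1, and since $1.495-\ln4<\gamma$ and $\frac76=4\lambda$,
$$e_i\ \le\ 2\gamma-J(v_i)-4\lambda Q_i. \tag{7}$$

*New credits.* Let $A_i$ and $B_i$ be the left and right subtrees of $x$ after step $i$. Then $|A_i||B_i|=\frac14s_i^2e^{-J(v_i)}$. Suppose that steps $i-1$ and $i$ are both zig-zags, in either orientation. Then $A_{i-2}$ is the right child of the right child of $A_i$, and $B_{i-2}$ is the left child of the left child of $B_i$. The two corresponding credits are not on the side of $D_i$, so they have not been counted above. Their sum is at least
$$2\gamma+\lambda\ln\frac{|A_{i-2}||B_{i-2}|}{|A_i||B_i|}=2\gamma-2\lambda(Q_i+Q_{i-1})+\lambda\bigl(J(v_i)-J(v_{i-2})\bigr). \tag{8}$$

Consider a maximal run of zig-zags $j+1,\dots,j+\ell$. If $\ell\ge3$, summing (8) over $i=j+3,\dots,j+\ell$ shows that the run creates credits of at least
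$$2\gamma(\ell-2)-4\lambda\sum_{i=j+2}^{j+\ell}Q_i-\lambda J(v_{j+1})-\lambda J(v_{j+2}).$$
By (7), the sum of the $e_i$ over the run, less these credits, is at most
$$4\gamma-Q_{j+1}-(1-\lambda)J(v_{j+1}). \tag{9}$$
For $\ell\le2$, the bound (9) follows from (7) without any credits.

If $j=0$, then (9) is at most $4\gamma$. Otherwise step $j$ is a zig-zig, and we add $e_j\le-M_j$ to (9). By (2) with $w=1-v_j$, the result is at most
$$4\gamma-\eta(1,\tfrac{17}{24})<0.44-0.479<0 .$$
Each zig-zig precedes at most one run, and the remaining zig-zigs are covered by (6). ∎

### A.4 Upper Bound Theorems

*Proof of Theorems 1 and 2.* Let $(\Xi,\theta^*,\mu)$ be $(\Lambda,\ \ln4+\delta_p,\ 3)$ if $p<1$, and $(\Psi,\ 1.495,\ \frac{19}6)$ if $p=1$. By Lemmas 2 and 3, every lifting satisfies
$$p\theta^*k+\mathbb E\,\Xi(t')-\Xi(t)\ \le\ p\mu\ln(|t|/|x|)+O(1). \tag{10}$$
Restructuring a subtree without changing its size affects nothing outside it, except for one credit of its parent.

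*Case.* The operation is `splay`. A single rotation at the root of $u$ raises $\Lambda$ by at most $\ln|u|$ and alters a bounded number of credits. Its probability is at most $\min(1,3p)\le p\mu$. So it raises $\Xi$ by at most $p\mu\ln|u|+O(1)$ in expectation. Adding (10) for the subsequent lifting gives the bound $p\mu\ln|t|+O(1)$.

*Case.* The operation is `insert` or `delete`. Suppose that a leaf of depth $L$ is replaced by a node with two leaves, or that a node of depth $L$ with a leaf child is removed. The $j$-th ancestor of this position has size at least $j$, so the logarithm of its size changes by $O(1/j)$. Its credits also change by $O(1/j)$, because $h$ is bounded and Lipschitz in $\ln\sigma$. An added node contributes $\ln2$, and a removed node had a non-negative contribution. Hence $\Xi$ grows by at most $O(\log(L+2))$. Here $L\le2k+O(1)$, where $k$ counts all steps of the operation.

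The rest of `insert` is as for `splay`. In `delete`, the inner splay of a subtree $w$ contributes $p\mu\ln|w|+O(1)$ by the previous case. The outer lifting contributes at most $p\mu\ln(|t|/|w|)+O(1)$, because $|u'|\ge|w|$.

In all cases we obtain
$$p\theta^*k+\mathbb E\,\Xi(t')-\Xi(t)\ \le\ p\mu\ln|t|+O(\log(k+2)).$$
Let $\theta=\mu\ln2/\kappa$, so that $\theta<\theta^*$. The last term is at most $p(\theta^*-\theta)k+O(1)$. Multiplying by $(c+pd)/(p\theta)$ proves the bound for the potential $(c+pd)\,\Xi/(p\theta)$. For $p=1$ this is the stated potential. For $p<1$, the size changes by at most one, so (1) lets us replace $\Lambda/\ln2$ by $\mathrm{rk}$ at a cost of $O(1)$. ∎

*Proof of Corollary 1.* The proofs of Lemmas 1 and 3 use only that sizes are positive and additive. If $x$ has even depth, bottom-up splaying is a lifting with two rotations per step. Otherwise it is a lifting inside a child $w$ of the root, followed by one rotation. That rotation raises $\Psi$ by at most $\ln(|t|/|w|)+O(1)$. The claim follows with the potential $2\Psi/1.495$, since $2\kappa_1<2.94$. ∎

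*Proof of Corollary 2.* Heap insertion has the form of `insert` in Section 3. Theorem 1 with $\kappa=1.379$ gives it the coefficient $\frac34\kappa=1.03425$.

The operation `delete_min` removes the leftmost node, which does not raise $\Lambda$. It then performs steps along the left spine with the rule $\langle\langle U,C_i\rangle,D_i\rangle\to\langle U,\langle C_i,D_i\rangle\rangle$. In the notation of A.1, this rule changes $\Lambda$ by $\Delta_i\le\ln(1-q_i)+Q_i$. For $\theta=3\ln2/\kappa$ we have $\theta<1.509<H(1.19,1)$, and therefore $\theta+\Delta_i\le2.19\,Q_i$. Under the same potential, `delete_min` thus has coefficient at most $\frac{2.19}3\cdot1.03425<0.7551$.

Finally, add $0.0051\log(|t|!)$ to the potential. This moves $0.0051$ from the coefficient of `delete_min` to that of `insert`. ∎

### A.5 Lower Bound Theorems

*Proof of Theorem 3.* We define sets $F_k$ of trees, each with a marked inner node. The set $F_0$ contains the tree with one inner node, which is marked. For $L=\langle L_1,L_2\rangle$ and $R=\langle R_1,R_2\rangle$ in $F_{k-1}$, the set $F_k$ contains

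- $\langle L_1,\langle L_2,R\rangle\rangle$, with the mark of $R$, and
- $\langle\langle L,R_1\rangle,R_2\rangle$, with the mark of $L$.

Every tree in $F_k$ has size $2^{k+1}$, and its mark has depth $2k$.

We show by induction that splaying at the mark yields a tree that can again be marked to lie in $F_k$. This is clear for $k=0$. By symmetry, consider $\langle L_1,\langle L_2,R\rangle\rangle$. The first $k-1$ steps turn $R$ into some $\langle R_1',R_2'\rangle\in F_{k-1}$. The last step is a zig-zig and produces $\langle\langle L,R_1'\rangle,R_2'\rangle$, which has the second form.

Accessing the mark repeatedly therefore costs $(c+d)k$ every time. Some tree must recur, and every potential cancels along the resulting cycle. Hence $(c+d)k\le\beta(k+1)+O(1)$ for all $k$, and so $\beta\ge c+d$. ∎

*Proof of Theorem 4.* Fix $0<q<1$ and a large size $s_0$. Consider paths in which every $C_i$ is a leaf and $s_i=\lceil s_{i-1}/q\rceil$. Then $q_i$ and $r_i$ tend to $q$, and $\log|t|=k\log(1/q)+O(1)$. Suppose that $\mathbb E\,\Delta_i/\ln2$ converges to $\Delta$. Divide the assumed bound by $(c+pd)k$ and let $k\to\infty$. With $a=p\alpha/(c+pd)\ge0$, this gives
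$$1+a\,\Delta\ \le\ \kappa\log(1/q). \tag{11}$$

*Case.* $p=1$. Take zig-zigs of one orientation with $q=\frac12$. Then $v_i\to0$ and $\Delta=1$, so $1+a\le\kappa$. Next take zig-zags of alternating orientation. Then $v_i=q(1-v_{i-1})+o(1)$, so $v_i\to q/(1+q)$ and $\Delta=-\log\bigl(q(1+q)^2\bigr)$. Letting $q\to1$ in (11) gives $a\ge\frac12$. Hence $\kappa\ge\frac32$.

*Case.* $p=\frac12$. Let every $y_i$ be a left child, and let all steps have the same type. With probability $2^{-j-1}$, the $j$ steps just before step $i$ rotate and the step before those does not. In this event $v_i$ tends to $q^{j+2}$ as $i\to\infty$, for either type. Since $|\Delta_i|=O(j+1)$, we may pass to the limit in the expectation. Put
$$T(q)=\sum_{j\ge0}2^{-j-1}\log(1-q^{j+2}).$$
For zig-zigs with $q=0.45$, we get $\Delta=\log\frac{1-q}{q^2}+T(q)=1.234\ldots$ For zig-zags with $q=\frac56$, we get $\Delta=\log q+T(q)>-1.63$. Thus (11) yields
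$$1+1.23\,a\le1.153\,\kappa\qquad\text{and}\qquad1-1.63\,a\le0.264\,\kappa .$$
Eliminating $a$ gives $2.86\le2.205\,\kappa$, so $\kappa>1.29$. ∎
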